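\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{cor}{Corollary}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}

\title{Optimal robustness of self-testing with the chained Bell inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The chained Bell inequality with $n$ settings per party self-tests a maximally entangled pair of qubits and equally spaced measurements in a plane. For a Bell value $\eps$ below the quantum maximum, the known error bound for general devices is $O(n^2\sqrt\eps)$. Here we determine the optimal scaling. A single local isometry identifies the state with error $O(\sqrt\eps)$, independently of $n$, and the measurements with error $O(\sqrt{n\eps})$. Neither order can be improved. For the state we also find the asymptotically exact constant: the extractable fidelity is at least $1-c_n\eps$ with an explicit $c_n\to1/4$, and no constant below $1/4$ is possible. Moreover, every value exceeding the local bound by more than $2/(n+1)$ certifies a fidelity above $1/2$. The gap between violation and self-testing, which is unavoidable for the CHSH inequality, therefore closes as $n$ grows. The results hold for mixed states in any dimension.
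\end{abstract}

\section{Introduction}

Correlations that violate a Bell inequality constrain the devices producing them, even when nothing is assumed about how those devices are built. The strongest conclusion of this kind is self-testing, due to Mayers and Yao \cite{MY}: certain correlations determine the state and the measurements up to local isometries (see \cite{review} for a review). Since no experiment reproduces the ideal correlations, the value of a self-test depends on its robustness.

The best understood case is the Clauser--Horne--Shimony--Holt (CHSH) inequality. A deficit $\eps$ from its maximal violation gives errors $O(\sqrt\eps)$ \cite{MYS,BP}. Kaniewski \cite{Kan} showed that a fidelity above the trivial value $1/2$ with a maximally entangled pair can be extracted whenever the CHSH value exceeds approximately $2.106$. Some such threshold is necessary: there are states with CHSH value about $2.05$ from which local operations extract only the trivial fidelity \cite{CKS,Val}. For multipartite GHZ states, size-independent and even optimal bounds are now available \cite{Kan,Cao,KZ}. All these inequalities have two settings per party, so that Jordan's lemma reduces the problem to qubits.

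That reduction is unavailable for the chained Bell inequalities \cite{chained}, which have $n$ settings per party. \v{S}upi\'c, Augusiak, Salavrakos and Ac\'in \cite{SASA} proved that they are self-tests, with errors $O(n^2\sqrt\eps)$ for both the state and the measurements, and asked whether the dependence on $n$ can be improved. Their bound is informative only for $\eps=O(n^{-4})$, although the quantum and local bounds differ by almost $2$. Paul, Munshi and Pan \cite{PMP} later reported robustness that improves with $n$, within a model in which only one party's observables are imperfect, all by the same amount. To our knowledge the bound of \cite{SASA} has remained the best one for general devices.

In this work we answer the question of \cite{SASA}. The optimal errors are of order $\sqrt\eps$ for the state and $\sqrt{n\eps}$ for the measurements (Theorems \ref{thm:full} and \ref{thm:opt}). The worst-case extractable fidelity tends to exactly $1-\eps/4$ over the whole range of violations (Theorems \ref{thm:state} and \ref{thm:opt}). The usual swap gate relies on two nearly anticommuting observables, but the observables that anticommute in the ideal experiment need not do so, even approximately, once $\eps$ is of order $1/n$. We instead build the bit flip from all the measurements, by moving an eigenspace of one observable along the chain until it reaches the opposite eigenspace.

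\section{Preliminaries}

\subsection{Self-testing terminology}

Alice and Bob share a possibly mixed state, with purification $\psi\in\mathcal H_A\otimes\mathcal H_B\otimes\mathcal H_E$. The dimensions are arbitrary, and no operator below acts on $\mathcal H_E$. They measure Hermitian observables $A_i$ and $B_i$, $i=1,\dots,n$, with $A_i^2=B_i^2=1$. We omit identity tensor factors, and write $P^\perp=1-P$ for a projector $P$.

A \emph{local isometry} is a map $\Phi=\Phi_A\otimes\Phi_B$, where each factor is an isometry into a qubit tensored with an auxiliary space. With $\phi_+=(\ket{00}+\ket{11})/\sqrt2$, its fidelity and the \emph{extractability} \cite{Bardyn,Kan} are
\begin{equation}
F(\Phi)=\big\|(\bra{\phi_+}\otimes1)\Phi\psi\big\|^2,\qquad \Xi=\sup_\Phi F(\Phi).
\end{equation}
Thus $\Xi$ is the best fidelity with $\phi_+$ attainable by local channels without communication. It is always at least $1/2$, with equality for product states. Minimizing over unit vectors $\xi$ of the auxiliary spaces and $\mathcal H_E$ gives
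\begin{equation}\label{eq:dist}
1-F\le\min_\xi\|\Phi\psi-\phi_+\otimes\xi\|^2=2-2\sqrt F\le2(1-F).
\end{equation}
Our lower bounds on $\Xi$ also hold for non-projective measurements, because a Naimark dilation can be included in $\Phi$.

Throughout, $O(\cdot)$ hides absolute constants, independent of $n$, $\eps$ and the devices. In a vector equation it bounds the norm of the error.

\subsection{The chained Bell inequality}

For $n\ge2$ and $A_{n+1}=-A_1$, the inequality is
\begin{equation}
\beta:=\sum_{i=1}^n\big(\langle A_iB_i\rangle+\langle A_{i+1}B_i\rangle\big)\le 2n-2.
\end{equation}
Put $N=2n$ and $\theta=\pi/N$. The quantum maximum is $\beta_Q=N\cos\theta$ \cite{Wehner}, and we call $\eps=\beta_Q-\beta$ the \emph{deficit}. We arrange the observables in one sequence, indexed by $k\in\mathbb Z$:
\begin{equation}
O_{2i-2}=A_i,\quad O_{2i-1}=B_i,\quad O_{k+N}=-O_k,\qquad \Pi_k=\tfrac12(1+O_k),\quad v_k=O_k\psi .
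\end{equation}
Then $\beta=\sum_{k=0}^{N-1}\langle v_k,v_{k+1}\rangle$ and $\Pi_{k+N}=\Pi_k^\perp$. Let $\sigma(\varphi)=\cos\varphi\,\sigma_z+\sin\varphi\,\sigma_x$. The reference experiment has state $\phi_+$ and $\sigma(k\theta)$ in place of $O_k$. We denote its observables by $\hat A_i$ and $\hat B_i$.

As the sequence $v_k$ is antiperiodic, it has a Fourier expansion $v_k=\sum_{\nu}e^{ik\nu}w_\nu$, with $\nu\in\{\pm\theta,\pm3\theta,\dots,\pm(N-1)\theta\}$. Parseval's identity gives $\sum_\nu\|w_\nu\|^2=1$ and
\begin{equation}\label{eq:deficit}
\eps=N\sum_\nu(\cos\theta-\cos\nu)\|w_\nu\|^2 .
\end{equation}
This is the diagonalization behind Wehner's bound \cite{Wehner}.

\section{Self-testing the state}

In this section we bound the extractability. We first describe the isometry, and then apply it in two ways.

\subsection{The extraction isometry}

The construction rests on two lemmas, proved in Appendix \ref{app:iso}. Let $P$ and $Q$ be projectors of Alice and Bob. Given a partial isometry $U_A=P^\perp U_AP$, define the isometry $\Phi_A:\mathcal H_A\to\mathbb C^2\otimes(\mathcal H_A\oplus\mathcal H_A)$ by
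\begin{equation}\label{eq:iso}
\Phi_Ah=\ket0\otimes\big(U_Ah\oplus(P-U_A^\dagger U_A)h\big)+\ket1\otimes\big(P^\perp h\oplus0\big).
\end{equation}
Define $\Phi_B$ in the same way from $Q$ and $U_B=Q^\perp U_BQ$. The first lemma shows that it is enough to find a product of contractions that connects the two sectors in which $P$ and $Q$ agree.

\begin{lem}\label{lem:extract}
Let $W_A=P^\perp W_AP$ and $W_B=Q^\perp W_BQ$ be contractions, and put
\[
W=W_A\otimes W_B,\quad x=PQ\psi,\quad y=P^\perp Q^\perp\psi,
\]
\[
p=\|(P-Q)\psi\|^2,\qquad \Delta=\|Wx-y\|^2+\|W^\dagger y-x\|^2 .
\]
(a) The extractability satisfies $\Xi\ge1-p-\Delta/2$.

\noindent
(b) If $U_A,U_B$ are the partial isometries in the polar decompositions of $W_A,W_B$, then the isometry \eqref{eq:iso} has $F\ge1-p-\Delta$.
\end{lem}

To construct $W$ we use a \emph{frame}. This consists of projectors $L_k,R_k$ and unitaries $V_k$, $k\in\mathbb Z$, such that $L_k$ and $R_k$ act on the party that does not hold $O_k$, each $V_k$ is a tensor product of local unitaries, and
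\[
L_{k+N}=L_k^\perp,\qquad R_{k+N}=R_k^\perp,\qquad V_{k+N}=V_k .
\]
One may view $L_k$ and $R_k$ as two attempts by the other party to predict the outcome of $O_k$, while $V_k$ advances one step along the chain. The errors of a frame are
\begin{gather}
\ell_k=\|(\Pi_k-L_k)\psi\|,\qquad r_k=\|(\Pi_k-R_k)\psi\|,\qquad z_k=\Pi_{k+1}L_{k+1}\psi-V_k\Pi_kR_k\psi,\nonumber\\
\Gamma=\sum_{k=0}^{N-1}(\ell_k^2+r_k^2),\qquad \zeta^2=\sum_{k=0}^{2N-1}\|z_k\|^2 .
\end{gather}
For a starting index $s$, let $P,Q$ be the projectors $\Pi_s,L_s$, each assigned to its owner, and set
\begin{equation}\label{eq:W}
W=P^\perp Q^\perp K_{s+N-1}\cdots K_{s+1}K_s\,PQ,\qquad K_k=V_kR_kL_k .
\end{equation}
This operator has the form required by Lemma \ref{lem:extract}, with $p=\ell_s^2$. Write $\Delta_s$ for its value of $\Delta$.

\begin{lem}\label{lem:chain}
For every frame and every $s$, one has $\Delta_s+\Delta_{s+N}\le(\sqrt\Gamma+\sqrt{2N}\,\zeta)^2$. Consequently
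\begin{equation}\label{eq:master}
\Xi\ge1-\min_s\ell_s^2-\tfrac14\big(\sqrt\Gamma+\sqrt{2N}\,\zeta\big)^2 .
\end{equation}
\end{lem}

The important feature is that $\Gamma$ carries no factor of $N$: the prediction errors add in squares along the chain.

\subsection{Bounds on the extractability}

For $n\ge3$ define
\begin{equation}\label{eq:cn}
\gamma=(n-1)\tan^2\theta,\quad
\lambda=\frac1{\cos\theta\,[1+(1-\gamma)\cos\theta]^2},\quad
c_n=\lambda\left[\left(1+\gamma\sqrt{\frac{2n}{1-\gamma}}\right)^2+\frac1n\right].
\end{equation}
Since $\tan^2\theta\le\theta^2/(1-\theta^2)$ and $\theta^2\le1/n$, we have $\gamma\le\pi^2/(4n)<1$. It follows that $c_n=1/4+O(n^{-1/2})$ and that $c_n<9$ for $n\ge4$. For $n=3$, $\gamma=2/3$ and $c_3<11$.

The next lemma, proved in Appendix \ref{app:frame}, provides a frame whose errors vanish at the maximal violation.

\begin{lem}\label{lem:frame}
For $n\ge3$ there is a frame with
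\[
\sum_{k=0}^{N-1}\ell_k^2\le2\lambda\eps,\qquad \sum_{k=0}^{N-1}r_k^2\le2\lambda\eps,\qquad \zeta^2\le\frac{\gamma^2}{2(1-\gamma)}\,\Gamma .
\]
\end{lem}

Our first main result follows.

\begin{thm}\label{thm:state}
Every experiment with Bell value $\beta=\beta_Q-\eps$ satisfies
\begin{align}
\Xi&\ge1-\frac{n+1}{4n}\,(2n-\beta) &&(n\ge2),\label{eq:affine}\\
\Xi&\ge1-c_n\eps &&(n\ge3).\label{eq:linear}
\end{align}
In particular, $\Xi>1/2$ whenever $\beta>2n-2+2/(n+1)$.
\end{thm}

\begin{proof}
First take $L_k=\Pi_{k-1}$, $R_k=\Pi_{k+1}$ and $V_k=1$. Then $z_k=0$ and
\[
r_k^2=\ell_{k+1}^2=\tfrac12\big(1-\langle O_kO_{k+1}\rangle\big).
\]
Hence $\Gamma=N-\beta$ and $\min_s\ell_s^2\le(N-\beta)/(2N)$. Inserting these in \eqref{eq:master} gives \eqref{eq:affine}, and the threshold follows from it.

Next take the frame of Lemma \ref{lem:frame}. It has $\min_s\ell_s^2\le\lambda\eps/n$, $\Gamma\le4\lambda\eps$ and $\sqrt{2N}\,\zeta\le\gamma\sqrt{2n\Gamma/(1-\gamma)}$. Now \eqref{eq:master} gives \eqref{eq:linear}.
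\end{proof}

To compare thresholds, let $g_n=\beta_Q-(2n-2)$, so that $2-\pi^2/(4n)\le g_n<2$. Call $(\beta-2n+2)/g_n$ the relative violation. Bound \eqref{eq:affine} is nontrivial above the relative violation $2/[(n+1)g_n]$, which tends to zero. From $n=9$ on, this is below the value $0.128$ of the CHSH bound in \cite{Kan}. For $n\ge20$ it is below the value of about $0.06$ that no CHSH bound can beat \cite{Val}. At $n=11$ it is $0.094$, compared with the $0.877$ reported in \cite{PMP}.

\section{Robustness of the full self-test}

We now identify the measurements together with the state. Put
\[
\eta=\sqrt{\eps/n},\qquad \delta=\sqrt{n\eps}.
\]
The following lemma, proved in Appendix \ref{app:rot}, supplies local unitaries that imitate a rotation of the measurement plane.

\begin{lem}\label{lem:rot}
There are anti-Hermitian operators $G_A,G_B$, built from the respective party's observables, such that $V_A(t)=e^{tG_A/2}$, $V_B(t)=e^{tG_B/2}$ and $V(t)=V_A(t)V_B(t)$ satisfy
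\begin{gather}
\|V(t)\psi-\psi\|=O(|t|\eta),\label{eq:rot1}\\
\sum_{k=0}^{2N-1}d_k^2=O(\eps),\qquad d_k:=\|V(\theta)\Pi_k\psi-\Pi_{k+1}\psi\|,\label{eq:rot2}\\
v_k=\cos(k\theta)\,v_0+\sin(k\theta)\big[\Pi_0^\perp V_B(-\pi)+\Pi_0V_B(\pi)\big]\psi+O(\delta).\label{eq:rot3}
\end{gather}
\end{lem}

With it we prove our second main result.

\begin{thm}\label{thm:full}
There is an absolute constant $C$ with the following property. For every $n\ge2$ and all observables $A_i,B_i$ there is a local isometry $\Phi$, depending only on the observables, such that for every $\psi$ with deficit $\eps$ some unit vector $\xi$ satisfies, for all $i,j$,
\begin{align}
\|\Phi\psi-\phi_+\otimes\xi\|&\le C\sqrt\eps,\label{eq:f0}\\
\|\Phi A_i\psi-\hat A_i\phi_+\otimes\xi\|&\le C\sqrt{n\eps},\label{eq:fA}\\
\|\Phi B_j\psi-\hat B_j\phi_+\otimes\xi\|&\le C\sqrt{n\eps},\label{eq:fB}\\
\|\Phi A_iB_j\psi-\hat A_i\hat B_j\phi_+\otimes\xi\|&\le C\sqrt{n\eps}.\label{eq:fAB}
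\end{align}
\end{thm}

\begin{proof}
\emph{The state.} Take the frame
\[
V_k=V(\theta),\qquad L_k=V(\theta)\Pi_{k-1}V(-\theta),\qquad R_k=V(-\theta)\Pi_{k+1}V(\theta).
\]
By \eqref{eq:rot1}, $\ell_k\le d_{k-1}+O(\theta\eta)$ and $r_k\le d_k+O(\theta\eta)$. Also
\[
z_k=\Pi_{k+1}L_{k+1}\big(\psi-V(\theta)\psi\big)=O(\theta\eta).
\]
Thus $\Gamma$ and $N\zeta^2$ are $O(\eps)$. Use \eqref{eq:W} with $s=0$, so that $P=\Pi_0$. Lemma \ref{lem:chain} gives $p+\Delta=O(\eps)$. Let $\Phi$ be the isometry of Lemma \ref{lem:extract}(b). Then \eqref{eq:f0} follows from \eqref{eq:dist}.

\emph{The action of $W_A$.} Multiplying the factors in \eqref{eq:W} in pairs gives
\[
W_A=\Pi_NV_A(2\theta)\Pi_{N-2}\cdots\Pi_2V_A(2\theta)\Pi_0 .
\]
For even $k$ let $a_k=V_B(-k\theta)\Pi_k\psi$. Since Bob's operators commute with Alice's,
\begin{align*}
\Pi_{k+2}V_A(2\theta)a_k-a_{k+2}&=V_B(-(k+2)\theta)\,\Pi_{k+2}\big[V(2\theta)\Pi_k\psi-\Pi_{k+2}\psi\big],\\
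\Pi_kV_A(-2\theta)a_{k+2}-a_k&=V_B(-k\theta)\,\Pi_k\big[V(-2\theta)\Pi_{k+2}\psi-\Pi_k\psi\big].
\end{align*}
Both vectors have norm at most $d_k+d_{k+1}$. By \eqref{eq:rot2} and Cauchy--Schwarz, $\sum_{k=0}^{N-1}d_k=O(\delta)$. Telescoping gives $W_Aa_0=a_N+O(\delta)$ and $W_A^\dagger a_N=a_0+O(\delta)$. After multiplying the second relation by $V_B(\pi)$, these read
\begin{equation}\label{eq:WA}
W_A\psi=\Pi_0^\perp V_B(-\pi)\psi+O(\delta),\qquad W_A^\dagger\psi=\Pi_0V_B(\pi)\psi+O(\delta).
\end{equation}

We may replace $W_A$ here by its polar part $U_A$. Indeed, $0\le1-|W_A|\le1-W^\dagger W$, and these operators commute. As $\|P\psi-x\|\le\sqrt p$,
\begin{align*}
\|(U_A-W_A)\psi\|&\le\|(1-|W_A|)P\psi\|\le\sqrt p+\|(1-W^\dagger W)x\|\\
&\le\sqrt p+\|x-W^\dagger y\|+\|y-Wx\|=O(\sqrt\eps).
\end{align*}
The same argument, with $x$ and $y$ exchanged, applies to $U_A^\dagger-W_A^\dagger$. Hence \eqref{eq:rot3} and \eqref{eq:WA} yield
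\begin{equation}\label{eq:vk}
v_k=\cos(k\theta)\,O_0\psi+\sin(k\theta)\,(U_A+U_A^\dagger)\psi+O(\delta).
\end{equation}

\emph{The measurements.} Superscripts will indicate the extracted qubit on which a Pauli matrix acts. Definition \eqref{eq:iso} gives
\[
\Phi_AO_0=\sigma_z^A\Phi_A,\qquad \Phi_A^\dagger\sigma_x^A\Phi_A=U_A+U_A^\dagger .
\]
By \eqref{eq:f0}, $\sigma_x^A\Phi\psi=\sigma_x^B\Phi\psi+O(\sqrt\eps)$, and $\sigma_x^B\Phi\psi$ is fixed by the projector $\Phi_A\Phi_A^\dagger$. Therefore
\[
\Phi(U_A+U_A^\dagger)\psi=\Phi_A\Phi_A^\dagger\sigma_x^A\Phi\psi=\sigma_x^A\phi_+\otimes\xi+O(\sqrt\eps).
\]
Applying $\Phi$ to \eqref{eq:vk} gives $\Phi v_k=\sigma(k\theta)^A\phi_+\otimes\xi+O(\delta)$ for all $k$. Since $\sigma(\varphi)^A\phi_+=\sigma(\varphi)^B\phi_+$, this proves \eqref{eq:fA} and \eqref{eq:fB}.

Finally, $\Phi_BB_j$ and $\Phi_B$ are both isometries, so
\[
\|\Phi A_iB_j\psi-\hat A_i\Phi B_j\psi\|=\|\Phi A_i\psi-\hat A_i\Phi\psi\|=O(\delta).
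\]
Together with \eqref{eq:fB}, this gives \eqref{eq:fAB}.
\end{proof}

Compared with \cite{SASA}, the error is smaller by a factor of order $n^2$ for the state and $n^{3/2}$ for the measurements.

\section{Optimality}

Two simple experiments show that these bounds cannot be improved. The first is the standard mixture used in \cite{Kan}.

\begin{thm}\label{thm:opt}
Let $n\ge2$.

\noindent
(a) For $0\le\eps\le g_n$ there is an experiment with deficit $\eps$ and $\Xi\le1-\eps/(2g_n)\le1-\eps/4$. The left-hand side of \eqref{eq:f0} is then at least $\sqrt\eps/2$, for all $\Phi$ and $\xi$.

\noindent
(b) For every $\eps>0$ and each of \eqref{eq:fA}, \eqref{eq:fB} and \eqref{eq:fAB}, there is a two-qubit experiment with deficit at most $\eps$ in which, for all $\Phi$ and $\xi$, the left-hand side is at least $\frac14\min\{\frac12,\sqrt{n\eps}\}$ for some settings.
\end{thm}

\begin{proof}
(a) On two qutrits take the state $(1-q)\ket{\phi_+}\bra{\phi_+}+q\ket{22}\bra{22}$, with $q=\eps/g_n$, and the observables $\hat A_i\oplus1$ and $\hat B_i\oplus1$. The product component has Bell value $2n-2$, so the deficit is $\eps$. Under any local isometry that component has fidelity at most $1/2$. Hence $\Xi\le1-q/2$, and \eqref{eq:dist} gives the last claim.

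(b) Let $u=\min\{\theta/3,\sqrt{\eps/n}\}$. Take the state $\phi_+$ and
\[
O_k=\sigma\big(k\theta+u\min\{k,N-k\}\big),\qquad 0\le k\le N.
\]
Then $\beta=n\cos(\theta+u)+n\cos(\theta-u)=\beta_Q\cos u$, so the deficit is at most $nu^2\le\eps$.

Let $m=2\lfloor n/2\rfloor\ge2n/3$. Both $O_0$ and $O_m$ belong to Alice. We have $\langle v_0,v_m\rangle=\cos(m\theta+mu)$, whereas the reference value is $\cos(m\theta)$. Both angles lie in $[\pi/3,2\pi/3]$, so the values differ by at least $(\sqrt3/2)mu\ge nu/\sqrt3$. Isometries preserve inner products. One of $\Phi v_0$ and $\Phi v_m$ is therefore at distance at least
\[
\frac{nu}{2\sqrt3}\ge\frac14\min\Big\{\frac12,\sqrt{n\eps}\Big\}
\]
from its reference vector. The vectors $B_1v_0$ and $B_1v_m$ have the same inner product, which covers \eqref{eq:fAB}. Shifting the chain by one step covers \eqref{eq:fB}.
\end{proof}

Since $2n-\beta\le\eps+\pi^2/(4n)$, Theorems \ref{thm:state} and \ref{thm:opt} determine the limiting robustness curve.

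\begin{cor}
Let $\Xi_n(\eps)$ be the infimum of $\Xi$ over all experiments with deficit at most $\eps$. Uniformly in $0<\eps\le g_n$,
\[
\Xi_n(\eps)=1-\frac\eps4+O(n^{-1}),\qquad \frac{1-\Xi_n(\eps)}{\eps}=\frac14+O(n^{-1/2}).
\]
\end{cor}

\section{Discussion}

The chained Bell inequalities certify the state and the measurements on different scales. The measurements are determined only for deficits below order $1/n$. The state is certified for almost every violation, and for large $n$ no device is appreciably worse than a mixture of the ideal experiment with a deterministic one.

These statements concern the total deficit. White noise of visibility $v$ produces $\eps=(1-v)\beta_Q$, which grows with $n$, so they do not imply that long chains tolerate more white noise than CHSH.

Several questions remain. We have not evaluated the constant $C$ of Theorem \ref{thm:full}, and $c_n$ is probably far from optimal for small $n$. The exact curve $\Xi_n$ at finite $n$ is not determined here. It would also be interesting to extend the construction, with sharp constants, to chained inequalities with more outcomes.

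\appendix

\section{Proving the extraction lemmas}\label{app:iso}

The first proof averages imaginary powers of an operator against a hyperbolic density. A similar device appears in the theory of recovery maps \cite{JRSWW}.

\begin{proof}[Proof of Lemma \ref{lem:extract}]
For any admissible $U_A,U_B$, put $U=U_A\otimes U_B$. Definition \eqref{eq:iso} gives $F=\frac12(\|x\|^2+\|y\|^2)+\re\langle y,Ux\rangle$. As $\|x\|^2+\|y\|^2=1-p$,
\begin{equation}\label{eq:F}
1-F=p+\tfrac12\big(\|x\|^2+\|y\|^2-2\re\langle y,Ux\rangle\big).
\end{equation}
From now on $U_A,U_B$ are the polar parts, so that $W=U|W|$.

(a) For $\omega\in\mathbb R$, use the partial isometries $U_A|W_A|^{i\omega}$ and $U_B|W_B|^{i\omega}$ in \eqref{eq:iso}, with the convention $0^{i\omega}=0$. Their tensor product is $U|W|^{i\omega}$. Draw $\omega$ from the probability density $\frac12\operatorname{sech}(\pi\omega/2)$, whose characteristic function is $\operatorname{sech}$. Then $\mathbb E\,t^{i\omega}=2t/(1+t^2)$ for $t\ge0$, and hence
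\[
\mathbb E\,\langle y,U|W|^{i\omega}x\rangle=\langle y,Mx\rangle,\qquad M=2W(1+W^\dagger W)^{-1}.
\]
We have $\|M\|\le1$ and $2W-M=WM^\dagger W$. Expanding $\Delta$ therefore gives
\[
\Delta-\big(\|x\|^2+\|y\|^2-2\re\langle y,Mx\rangle\big)=\|Wx\|^2+\|W^\dagger y\|^2-2\re\langle W^\dagger y,M^\dagger Wx\rangle\ge0 .
\]
By \eqref{eq:F} the mean of $1-F$ is at most $p+\Delta/2$. Some fixed $\omega$ thus achieves this bound.

(b) Write $y=Uy_0+y_1$, with $y_0=U^\dagger y$ and $y_1\in\ker W^\dagger$. The bracket in \eqref{eq:F} equals $\|x-y_0\|^2+\|y_1\|^2$, while
\[
\Delta=\big\||W|x-y_0\big\|^2+\big\|x-|W|y_0\big\|^2+\|y_1\|^2 .
\]
Since $(1+|W|)(x-y_0)=(|W|x-y_0)+(x-|W|y_0)$ and $1+|W|\ge1$, the bracket is at most $2\Delta$.
\end{proof}

The next proof uses a telescoping estimate of the kind that underlies quantum union bounds for sequential measurements \cite{Gao,KMW}.

\begin{proof}[Proof of Lemma \ref{lem:chain}]
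We begin with a general fact. Suppose that $u_j=T_ju_{j-1}+D_jf_j+h_j$ for $j=1,\dots,m$, where $T_jT_j^\dagger+D_jD_j^\dagger\le1$. Then
\begin{equation}\label{eq:transport}
\|u_m-T_m\cdots T_1u_0\|\le\Big(\sum_j\|f_j\|^2\Big)^{1/2}+\sum_j\|h_j\| .
\end{equation}
Indeed, let $T_{>j}=T_m\cdots T_{j+1}$, with $T_{>m}=1$. The vector on the left is $\sum_jT_{>j}(D_jf_j+h_j)$. The row operator with entries $T_{>j}D_j$ is a contraction, because
\[
\sum_jT_{>j}D_jD_j^\dagger T_{>j}^\dagger\le\sum_j\big(T_{>j}T_{>j}^\dagger-T_{>j-1}T_{>j-1}^\dagger\big)\le1 .
\]
This bounds the terms with $f_j$, and the triangle inequality bounds the rest.

Now let $x_k=\Pi_kL_k\psi$, so that $x=x_s$ and $y=x_{s+N}$. Since $\Pi_k$ commutes with $L_k$ and $R_k$, the definition of $z_k$ gives
\begin{align*}
x_{k+1}&=K_kx_k+(V_kR_kL_k^\perp)(L_k^\perp\Pi_k\psi)+z_k,\\
x_k&=K_k^\dagger x_{k+1}+(L_kR_k^\perp)(R_k^\perp\Pi_k\psi)-K_k^\dagger z_k .
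\end{align*}
In these two recursions $TT^\dagger+DD^\dagger$ equals $V_kR_kV_k^\dagger$ and $L_k$ respectively, so \eqref{eq:transport} applies to both. The outer projectors in \eqref{eq:W} fix $x$ and $y$ and cannot increase the errors. By Minkowski's inequality and Cauchy--Schwarz,
\[
\sqrt{\Delta_s}\le\sqrt{\Gamma_s}+\sqrt{2N}\,\zeta_s,
\]
where
\[
\Gamma_s=\sum_{k=s}^{s+N-1}\big(\|L_k^\perp\Pi_k\psi\|^2+\|R_k^\perp\Pi_k\psi\|^2\big),\qquad \zeta_s^2=\sum_{k=s}^{s+N-1}\|z_k\|^2 .
\]
A shift by $N$ replaces every projector by its complement. Moreover $\ell_k^2=\|L_k^\perp\Pi_k\psi\|^2+\|L_k\Pi_k^\perp\psi\|^2$, and likewise for $r_k$. Hence $\Gamma_s+\Gamma_{s+N}=\Gamma$ and $\zeta_s^2+\zeta_{s+N}^2=\zeta^2$. A second use of Minkowski's inequality gives the bound on $\Delta_s+\Delta_{s+N}$.

For \eqref{eq:master}, choose $s$ minimizing $\ell_s=\ell_{s+N}$. Apply Lemma \ref{lem:extract}(a) to whichever of $s$ and $s+N$ has the smaller $\Delta$.
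\end{proof}

\section{Constructing the frame}\label{app:frame}

Here we prove Lemma \ref{lem:frame}. We regularize operators by taking their sign, as in \cite{MYS,BP}, and use the direct rotation between nearby subspaces \cite{DK}.

\emph{Predicting a neighbour.} Define Hermitian operators, acting on the party that holds $O_k$, by
\[
T_k^\pm=\cos\theta\,O_k\pm\sin\theta\tan\theta\sum_{j=1}^{n-1}O_{k+2j}.
\]
For each of our frequencies $e^{2in\nu}=-1$, so $\sum_{j=1}^{n-1}e^{2ij\nu}=i\cot\nu$. Writing $a=\cos\theta$ and $b=\cos\nu$, we obtain $(O_{k\pm1}-T_k^\pm)\psi=\sum_\nu\mu_\pm(\nu)e^{ik\nu}w_\nu$, with
\[
\mu_\pm(\nu)=b-a\pm i(\sin\nu-\sin\theta\tan\theta\cot\nu)=(a-b)\Big(-1\pm i\,\frac{1+ab}{a\sin\nu}\Big).
\]
We have $|b|\le a$ and $(a-b)(1+a^2+2ab)=2a(1-b^2)-(1-a^2)(a+b)$. Therefore
\[
|\mu_\pm(\nu)|^2=\frac{(a-b)^2(1+a^2+2ab)}{a^2(1-b^2)}\le\frac2a\,(a-b).
\]
Parseval's identity and \eqref{eq:deficit} give, for either sign,
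\begin{equation}\label{eq:T}
\sum_{k=0}^{N-1}\|(O_{k\pm1}-T_k^\pm)\psi\|^2\le\frac{2\eps}{\cos\theta}.
\end{equation}

\emph{The projectors.} Write $T_k^\pm=\cos\theta\,(O_k+\mathcal E)$, where $\|\mathcal E\|\le\gamma<1$. Then $|T_k^\pm|\ge t_0:=(1-\gamma)\cos\theta>0$. Let $L_{k+1}$ and $R_{k-1}$ be the positive spectral projectors of $T_k^+$ and $T_k^-$. A shift by $N$ complements them, since $T_{k+N}^\pm=-T_k^\pm$.

The operators $O_{k\pm1}$ and $T_k^\pm$ commute. On the part of their joint spectrum where their signs differ, they differ by at least $1+t_0$. Hence
\[
\ell_{k+1}\le\frac{\|(O_{k+1}-T_k^+)\psi\|}{1+t_0},\qquad r_{k-1}\le\frac{\|(O_{k-1}-T_k^-)\psi\|}{1+t_0}.
\]
With \eqref{eq:T}, this gives the first two bounds of the lemma.

Let $\Pi'$ be $L_{k+1}$ or $R_{k-1}$. Then $(O_k+\mathcal E+1)\Pi'\Pi_k^\perp=\Pi'\mathcal E\Pi_k^\perp$, and $O_k+\mathcal E+1\ge2-\gamma$ on the range of $\Pi'$. So $\|\Pi'\Pi_k^\perp\|\le\gamma/(2-\gamma)$, and the same bound holds for $\Pi'^\perp\Pi_k$ by symmetry. These two operators have orthogonal ranges and orthogonal initial spaces, and their difference is $\Pi'-\Pi_k$. Thus
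\begin{equation}\label{eq:angle}
\|\Pi'-\Pi_k\|\le\frac\gamma{2-\gamma}=:\sin\alpha,\qquad \tan^2\alpha=\frac{\gamma^2}{4(1-\gamma)},
\end{equation}
with $0<\alpha<\pi/2$.

\emph{The unitaries.} Let $J,J'$ be Hermitian unitaries with $\|J-J'\|\le2\sin\alpha$. The spectrum of $J'J$ has arguments in $[-2\alpha,2\alpha]$. Its principal square root $D$, the direct rotation, has arguments in $[-\alpha,\alpha]$. Conjugation by $J$ inverts $J'J$, so $JDJ=D^\dagger$ and $DJD^\dagger=D^2J=J'$.

By \eqref{eq:angle} we may define $V_k$ as the tensor product of the direct rotations from $O_k$ to $2L_{k+1}-1$ and from $2R_k-1$ to $O_{k+1}$. Then $V_{k+N}=V_k$, and
\[
V_k^\dagger z_k=\Pi_kR_k(V_k^\dagger-1)\psi,\qquad V_k^\dagger z_{k+N}=\Pi_k^\perp R_k^\perp(V_k^\dagger-1)\psi .
\]
Let $S=O_k(2R_k-1)$ and $S_\pm=(1\pm S)/2$. Since $SV_kS=V_k^\dagger$, the Cayley transform $\mathcal C=(V_k^\dagger-1)(V_k^\dagger+1)^{-1}$ anticommutes with $S$. The spectrum of $V_k$ has arguments in $[-2\alpha,2\alpha]$, so $\|\mathcal C\|\le\tan\alpha$. Also $\|S_-\psi\|=r_k$ and $\|S_-V_k^\dagger\psi\|=\ell_{k+1}$. It follows that
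\[
\|z_k\|^2+\|z_{k+N}\|^2=\|S_+(V_k^\dagger-1)\psi\|^2=\|\mathcal CS_-(V_k^\dagger+1)\psi\|^2\le\tan^2\alpha\,(r_k+\ell_{k+1})^2 .
\]
Summing over $k=0,\dots,N-1$ gives $\zeta^2\le2\tan^2\alpha\;\Gamma$, which is the last bound. \qed

\section{Constructing the rotation}\label{app:rot}

Here we prove Lemma \ref{lem:rot}. We write $\approx$ for equality up to $O(\delta)$.

\emph{The lowest frequencies.} Let $m(\varphi)=e^{i\varphi}w_\theta+e^{-i\varphi}w_{-\theta}$ and $e_k=v_k-m(k\theta)$. For odd $q$ with $3\le q\le N-1$,
\[
\cos\theta-\cos q\theta=2\sin\frac{(q+1)\theta}2\,\sin\frac{(q-1)\theta}2\ge\frac{2(q^2-1)}{N^2}\ge1-\cos\theta .
\]
Since $\sum_{q=3,5,\dots}(q^2-1)^{-1}=1/4$, this gives $\sum_{\nu\ne\pm\theta}(\cos\theta-\cos\nu)^{-1}\le N^2/4$. It also gives $1-\cos\nu\le2(\cos\theta-\cos\nu)$ for $\nu\ne\pm\theta$. Combining \eqref{eq:deficit} with Cauchy--Schwarz and with Parseval's identity, respectively, we get
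\begin{equation}\label{eq:ek}
\|e_k\|^2\le\frac{n\eps}2,\qquad \sum_{k=0}^{N-1}\|e_{k+1}-e_k\|^2\le4\eps .
\end{equation}

Define
\[
Z_A=\frac2n\sum_{\substack{0\le k<N\\ k\text{ even}}}\cos(k\theta)\,O_k,\qquad X_A=\frac2n\sum_{\substack{0\le k<N\\ k\text{ even}}}\sin(k\theta)\,O_k,
\]
and $H_A(\varphi)=\cos\varphi\,Z_A+\sin\varphi\,X_A$. Define $Z_B,X_B,H_B$ by summing over odd $k$. All these operators have norm at most $2$. Inserting the Fourier expansion gives
\[
H_{A}(\varphi)\psi-m(\varphi)=m(\varphi)-H_B(\varphi)\psi=e^{i\varphi}w_{\theta-\pi}+e^{-i\varphi}w_{\pi-\theta}.
\]
The two frequencies on the right have weight $2N\cos\theta$ in \eqref{eq:deficit}. Hence
\begin{equation}\label{eq:H}
\|H_A(\varphi)\psi-m(\varphi)\|=\|H_B(\varphi)\psi-m(\varphi)\|\le\eta .
\end{equation}

\emph{Pauli identities.} Fix $k$. Let $H$ be the operator $H_A(k\theta)$ or $H_B(k\theta)$ of the party holding $O_k$, and let $H'$ be the other one. By \eqref{eq:ek} and \eqref{eq:H},
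\[
H_A(k\theta)^2\psi\approx H'H\psi\approx H'O_k\psi=O_kH'\psi\approx O_k^2\psi=\psi .
\]
Take $k=0$, $k=n$ and $k=\lfloor n/2\rfloor$. In the last case $k\theta\in[\pi/6,\pi/4]$, so $\sin(k\theta)\cos(k\theta)\ge\sqrt3/4$. We obtain
\[
Z_A^2\psi\approx\psi,\qquad X_A^2\psi\approx\psi,\qquad (X_AZ_A+Z_AX_A)\psi\approx0 .
\]
The fixed noncommutative polynomials $f$ with $f(Z_A,X_A)\psi\approx0$ form a two-sided ideal. Closure under left multiplication follows from the norm bounds. For right multiplication, \eqref{eq:H} gives $fZ_A\psi\approx fZ_B\psi=Z_Bf\psi$, and likewise for $X_A$. The three relations above define the algebra of $2\times2$ matrices. Consequently every fixed polynomial identity of $\sigma_z,\sigma_x$ holds for $Z_A,X_A$ on $\psi$, up to $O(\delta)$.

Set $G_A=\frac12[X_A,Z_A]$ and $G_B=\frac12[X_B,Z_B]$, both of norm at most $4$. The Pauli counterpart of $G_A$ is $\sigma_x\sigma_z$. Thus, uniformly in $\varphi$,
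\begin{equation}\label{eq:pauli}
\tfrac12[G_A,H_A(\varphi)]\psi\approx \partial_\varphi H_A(\varphi)\psi,\qquad G_A^2\psi\approx-\psi,\qquad Z_AG_A\psi\approx-X_A\psi .
\end{equation}

\emph{Proof of \eqref{eq:rot1}.} By \eqref{eq:H}, $X_BZ_B\psi=Z_AX_A\psi+O(\eta)$ and $Z_BX_B\psi=X_AZ_A\psi+O(\eta)$. Hence
\begin{equation}\label{eq:G}
(G_A+G_B)\psi=O(\eta),
\end{equation}
and \eqref{eq:rot1} follows by integrating the derivative of $V(t)\psi$.

\emph{Proof of \eqref{eq:rot2}.} With $H_A$ evaluated at $\varphi+t$,
\[
\frac{d}{dt}\,V(-t)H_A\psi=V(-t)\Big(\partial_\varphi H_A-\tfrac12[G_A,H_A]-\tfrac12H_A(G_A+G_B)\Big)\psi\approx0
\]
by \eqref{eq:pauli} and \eqref{eq:G}. Integrate over $t\in[0,\theta]$, and use \eqref{eq:H} and $\theta\delta=\pi\eta/2$. This gives $V(\theta)m(\varphi)=m(\varphi+\theta)+O(\eta)$. Also $(V(\theta)-1)e_k=O(\theta\delta)=O(\eta)$. Therefore
\[
V(\theta)v_k-v_{k+1}=e_k-e_{k+1}+O(\eta).
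\]
As $\Pi_k\psi=(\psi+v_k)/2$, we have $d_k\le\frac12\|e_{k+1}-e_k\|+O(\eta)$. Now \eqref{eq:rot2} follows from \eqref{eq:ek} and $e_{k+N}=-e_k$.

\emph{Proof of \eqref{eq:rot3}.} The smooth functions $e^{\pm i\pi t/2}\mp it$ vanish at $t=1$ and $t=-1$, so on $[-4,4]$ they are $O(|1-t^2|)$. Applying this to $-iG_A$, and using \eqref{eq:pauli} and \eqref{eq:rot1}, we find
\[
V_B(\mp\pi)\psi\approx V_A(\pm\pi)\psi\approx\pm G_A\psi .
\]
Then, by \eqref{eq:G}, $v_0\approx Z_A\psi$ and \eqref{eq:pauli},
\[
\big[\Pi_0^\perp V_B(-\pi)+\Pi_0V_B(\pi)\big]\psi\approx-O_0G_A\psi\approx G_Bv_0\approx G_BZ_A\psi\approx-Z_AG_A\psi\approx X_A\psi .
\]
Finally, \eqref{eq:ek} and \eqref{eq:H} give $v_k\approx\cos(k\theta)Z_A\psi+\sin(k\theta)X_A\psi$, which yields \eqref{eq:rot3}. \qed

\end{document}
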